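\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Caching and Delivery with Many Users:\\ The Tradeoff of Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the caching problem with a fixed number $N$ of files as the number of users grows without bound. For linear codes and every $N$, we determine the limiting memory-rate tradeoff exactly, except on an interval of cache sizes near $\sqrt N$ whose length is at most about five files. On that interval we determine it to within $1/\sqrt N$ of a file. Above the interval, uncoded caching with coded transmission is optimal. Below it, the optimum is the mirror image of the same curve, and is attained by coded caching with uncoded transmission. For two files the characterization is complete, and shows that the interference elimination scheme of Tian and Chen is asymptotically optimal among linear codes for all cache sizes up to $3/4$. The outer bound is obtained by replacing a group of caches with one random cache drawn from a chain of subspaces.
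\end{abstract}

\section{Introduction}

A cache must be filled before its owner's request is known, whereas a transmission must serve many different caches at once. Coding can be applied to either one, and a basic question in the theory of caching is where it should be applied and how much it can gain.

In the model of Maddah-Ali and Niesen \cite{MN}, a server holds $N$ files and each of $K$ users has a cache of $M$ files. After the caches are filled, every user requests a file, and the server answers all requests with one multicast transmission of size $R$. The best tradeoff between $M$ and $R$ is known when the caches are uncoded \cite{WTP,YMA}, and it is known within a factor of $2.00884$ in general \cite{YMA2}. When $N\le K$, coded caches can do strictly better than uncoded ones. Chen, Fan and Letaief \cite{CFL} showed this at $M=1/K$. Tian and Chen \cite{TC} then gave a whole family of such codes based on interference elimination, and further codes appeared in \cite{GV,ZT,MT}. All of these codes are linear.

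Much less is known about whether these codes can be improved. Tight outer bounds have been found for small systems and for very small or very large caches \cite{CFL,Tian,YMA2,KRJ}, and bounds specific to linear codes have been derived for $(N,K)=(2,4)$ and $(3,3)$ \cite{Tian,CX,FT}. If $N$ is fixed and $K$ grows, the ranges of $M$ that these results settle shrink to the trivial points $M=0$ and $M=N$. To our knowledge, no other point of the limiting tradeoff has been identified for any $N\ge2$, even for linear codes.

In this work we determine the limiting tradeoff of linear codes for every $N$, apart from a short interval near $M=\sqrt N$ on which we determine it approximately. Outside that interval it suffices to code on one side only: in the transmission when the cache is large, and in the cache when it is small. For $N=2$ no gap remains.

Our contribution is the outer bound. The matching inner bound comes from the scheme of \cite{YMA} by exchanging the roles of caches and transmissions, an idea known from demand-private caching \cite{AST,LLKL}. The outer bound starts from the familiar argument that reveals one cache and one file at a time \cite{WTP,YMA,YMA2}. Instead of an actual cache, we reveal a random subspace which has the same average size and is at least as informative about the transmission, but whose effect on the other caches can be computed.

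Section \ref{sec:main} states the results and Section \ref{sec:pre} collects the background. Section \ref{sec:examples} explains the method on three examples. The general bound is developed in Section \ref{sec:bound} and evaluated in Section \ref{sec:proof}. Section \ref{sec:conclusion} lists what remains open, and two technical proofs are given in the appendix.

\section{Main Theorem}
\label{sec:main}

Write $[N]=\{1,\ldots,N\}$ and $y^+=\max(y,0)$, and assume $N\ge2$. The files $W_1,\ldots,W_N$ are independent and uniform on $\mathbb F^F$ for some finite field $\mathbb F$, and $W=(W_1,\ldots,W_N)$. Entropy is normalized so that each file has entropy $1$. An $(M,R)$ code for $K$ users consists of caches $Z_1,\ldots,Z_K$ and transmissions $X_d$, $d\in[N]^K$, all functions of $W$, such that
\begin{align}
H(Z_k)\le M,\qquad H(X_d)\le R,\qquad H(W_{d_k}\mid Z_k,X_d)=0\qquad\text{for all }k,d.
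\end{align}
The code is \emph{linear} if all these functions are $\mathbb F$-linear. Let $\cL_{N,K}$ be the closure of the set of pairs $(M,R)$ attained by linear codes, with any field and any file length. This set shrinks as $K$ grows, and the many-user region is
\[
\cL_N=\bigcap_{K\ge1}\cL_{N,K}.
\]
Define
\begin{align}
\rho_N(x)=\sum_{i=1}^N\Big(1-\frac xN\Big)^i\quad(0\le x\le N),\qquad
M_N=\min\Big\{\frac N2,\ 2+\sqrt{N+4}\Big\}.
\end{align}
Let $\cC_N$ be the set of pairs that are coordinatewise at least some convex combination of the points $(x,\rho_N(x))$ and $(\rho_N(x),x)$, $0\le x\le N$.

\begin{theorem}
\label{thm:main}
The following hold for every $N\ge2$.
\begin{enumerate}[label=(\alph*)]
\item The region $\cL_N$ is symmetric under $(M,R)\mapsto(R,M)$ and contains $\cC_N$.
\item Let $M_N\le x\le N$. The smallest rate in $\cL_N$ at cache size $x$ is $\rho_N(x)$, and the smallest rate in $\cL_N$ at cache size $\rho_N(x)$ is $x$.
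\item If $(M,R)\in\cL_N$, then $(M+N^{-1/2},R+N^{-1/2})\in\cC_N$.
\end{enumerate}
\end{theorem}

Part (b) settles every cache size outside the interval $(\rho_N(M_N),M_N)$, whose length is less than $5.01$. Indeed, for $N<12$ the endpoints are $1-2^{-N}$ and $N/2$. For $N\ge12$ we have $N/M_N=M_N-4$, and so $\rho_N(M_N)\ge(M_N-5)(1-e^{-M_N})$. For two files we can also close the interval.

\begin{corollary}
\label{cor:two}
We have $\cL_2=\cC_2$. The smallest rate in $\cL_2$ at cache size $M$ is
\begin{align}
R=\begin{cases}
3-\sqrt{1+4M},&0\le M\le 3/4,\\
7/4-M,&3/4\le M\le1,\\
(2-M)(4-M)/4,&1\le M\le2.
\end{cases}
\end{align}
\end{corollary}

These results can be compared with the scheme of \cite{TC}. As $K\to\infty$, that scheme attains the rate $N(1-\tau)$ with cache size $\tau+(N-1)\tau^2$, for $0\le\tau\le1$. By Theorem \ref{thm:main}, the same rate is attainable with cache size
\[
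\tau+\tau^2+\cdots+\tau^N,
\]
and no linear code can use less if $N(1-\tau)\ge M_N$. Thus interference elimination is optimal in the limit for $N=2$ and $M\le3/4$, while for $N\ge3$ it is strictly suboptimal at every $0<\tau<1$. If $M>0$ is fixed and $N$ is large, the optimal rate in $\cL_N$ is asymptotically $N/(1+M)$, compared with $N(1-e^{-M})/M$ for uncoded caches.

The outer bounds above follow from the next theorem, which holds for a finite number of users and puts no restriction on the transmissions. Define
\begin{align}
S_1=1,\qquad S_{j+1}=S_j+1-\frac{S_j^2}{4j},\qquad\quad \alpha_j=2\sqrt j-1-\frac1{2\sqrt j}.
\end{align}

\begin{theorem}
\label{thm:finite}
Let $K\ge N$ and $\delta=2N^2/\lfloor K/N\rfloor$. Every $(M,R)$ code for $K$ users with linear caches and arbitrary transmissions satisfies
\begin{align}
R&\ge\rho_N(x)+\rho_N'(x)(M-x)-\delta&&\text{for all }x\in[M_N,N],\label{eq:tangent}\\
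R+M&\ge S_N-\delta,\label{eq:sum}\\
R+\tfrac LN M&\ge\alpha_L-\delta&&\text{for all }L\in[N].\label{eq:family}
\end{align}
\end{theorem}

The bound (\ref{eq:sum}) is much sharper than Theorem \ref{thm:main}(c) for small $N$. For example, it places the minimum of $M+R$ over $\cL_3$ at or above $303/128>2.3671$, while $\cC_3$ contains a point with $M+R<2.3689$.

\section{Preliminaries}
\label{sec:pre}

We recall the codes behind the inner bound, and then introduce the tools for the outer bound.

\subsection{Known Caching Schemes and Achievable Tradeoffs}

\begin{theorem}[Yu, Maddah-Ali and Avestimehr \cite{YMA}]
\label{thm:YMA}
For $K\ge N$ and $t\in\{0,\ldots,K\}$, there is a binary linear code with uncoded caches and
\[
M=\frac{Nt}K,\qquad R=\frac{\binom K{t+1}-\binom{K-N}{t+1}}{\binom Kt}.
\]
\end{theorem}

By Pascal's rule this rate equals $\sum_{i=1}^N\binom{K-i}t/\binom Kt$, which is at most $\rho_N(M)$. The following exchange was used in \cite{AST} for demand-private codes with two files and two users; see \cite{LLKL} for small-cache demand-private codes with general parameters.

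\begin{lemma}
\label{lem:exchange}
An $(M,R)$ code for $N^K$ users yields an $(R,M)$ code for $K$ users. The new caches are transmissions of the original code, and the new transmissions are its caches.
\end{lemma}
\begin{proof}
Index the original users by the vectors $d\in[N]^K$. New user $k$ stores the transmission for the demand in which each original user $d$ requests file $d_k$. When the new users make the demand $d$, the server sends the cache of original user $d$. New user $k$ then holds a cache and a transmission that together determine $W_{d_k}$.
\end{proof}

\subsection{Subspaces as Random Variables}

We identify a linear function of $W$ with the space of linear forms spanned by its coordinates. In particular, $W$ also denotes the space of all forms, and $W=W_1\oplus\cdots\oplus W_N$. For subspaces $Z$ and $V$, the pair $(Z,V)$ corresponds to $Z+V$, and
\begin{align}
H(Z\mid V)=\frac{\dim Z-\dim(Z\cap V)}F.\label{eq:dim}
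\end{align}
A function $\psi$ on subspaces is \emph{submodular} if $\psi(V+V')+\psi(V\cap V')\le\psi(V)+\psi(V')$. The function $V\mapsto H(Z\mid V)$ is nonincreasing. It is also submodular, because $(Z\cap V)+(Z\cap V')\subseteq Z\cap(V+V')$. For $Z=W$ the submodular inequality is an equality.

\subsection{A Brascamp--Lieb Inequality}

The next lemma lets us pass from subspaces to arbitrary transmissions. It is the conditional entropy form of the Brascamp--Lieb inequality over finite fields \cite{CDKSY,BCDZ}, which has also been applied to distributed linear computation \cite{Sun}. The appendix contains the standard proof by critical subspaces \cite{BCCT,CDKSY}.

\begin{lemma}
\label{lem:BL}
Let $U,Y_1,\ldots,Y_n$ be subspaces of $U'$, and let $c_1,\ldots,c_n\ge0$. Suppose that
\begin{align}
\sum_kc_kH(Y_k\mid V)\ge H(U'\mid V)\qquad\text{for every subspace $V$ with }U\subseteq V\subseteq U'.\label{eq:BLhyp}
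\end{align}
Then $\sum_kc_kH(Y_k\mid U,X)\ge H(U'\mid U,X)$ for every random variable $X$.
\end{lemma}

\section{Three Examples}
\label{sec:examples}

Each example below introduces one ingredient of the proof. None of them is needed for the formal argument.

\subsection{Coded Caches: An All-or-Nothing Replacement}

Let $N=2$ and let each user store half of each file. If users $1$ and $2$ request $W_1$ and $W_2$, the usual argument gives
\[
R\ge H(W_1\mid Z_1)+H(X\mid Z_1,W_1)\ge H(W_1\mid Z_1)+H(W_2\mid Z_1,Z_2,W_1).
\]
For independently chosen uncoded halves, the right side is about $1/2+1/4$. Suppose instead that $W_2=(A,B)$ and each user stores one of $A$, $B$ and $A+B$. Two different caches now determine $W_2$, and the last term vanishes.

To repair the bound, let three users holding $A$, $B$ and $A+B$ all request $W_1$. Since $A$ and $B$ are independent and determine $W_2$, we have $H(X\mid A,W_1)+H(X\mid B,W_1)\ge H(X\mid W_1)$, and likewise for the other two pairs. The average of $H(X\mid Z_k,W_1)$ over the three users is therefore at least $\frac12H(X\mid W_1)$. In other words, their caches say no more about $X$, on average, than a cache that holds everything with probability $1/2$ and nothing otherwise. A fourth user who requests $W_2$ gives $H(X\mid W_1)\ge1/2$, and we recover $R\ge3/4$.

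\subsection{Unevenly Stored Segments: A Chain of Subspaces}

Let a file consist of segments $A,B,C$. Three users each store $A$ and a different third of $B$, and nobody stores $C$. An all-or-nothing replacement now fails, as the choice $X=A$ shows. However, the independence of the three thirds gives
\[
\tfrac13\textstyle\sum_kH(X\mid Z_k)\ge\frac23H(X\mid A)+\frac13H(X\mid A,B).
\]
Thus we may draw $\lambda$ uniformly from $[0,1]$, and reveal $(A,B)$ if $\lambda<1/3$ and only $A$ otherwise. The revealed subspace has the same average size as an actual cache. We shall see that every family of linear caches admits such a chain.

\subsection{Coding across Files: The Nonlocal Part of a Cache}

Suppose a user stores the sum of a segment of $W_1$ and a segment of $W_2$. This sum says nothing about either file alone, but it becomes a full segment of one file once the other is revealed. Compared with an uncoded cache of the same size, it makes the first step of the argument stronger and the later steps weaker. We shall track the size of the part of a cache that is coded across files, and show that the gain outweighs the loss when $M\ge M_N$.

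\section{The General Outer Bound}
\label{sec:bound}

Fix a code with linear caches for $K\ge N$ users, and put $n=\lfloor K/N\rfloor$. For a subspace $V$ and a nonempty set $I$ of users, write
\[
h(V)=H(W\mid V),\qquad b_I(V)=\frac1{|I|}\sum_{k\in I}H(Z_k\mid V).
\]

\subsection{Replacing a Group of Caches by a Chain}

Fix a subspace $U$. For a set $I$ of $n$ users and a real number $\lambda$, consider
\[
\psi_{I,\lambda}(V)=b_I(V)-\lambda h(V),\qquad V\supseteq U.
\]
This function is submodular, so its minimizers are closed under intersection. Let $V_{I,\lambda}$ be the smallest minimizer. These subspaces form the Harder--Narasimhan filtration \cite{HN,FW} of the caches in $I$, taken modulo $U$. We prove the properties that we need, starting with an instance of Topkis's comparison principle \cite{Topkis}.

\begin{lemma}
\label{lem:compare}
If $\psi_{I',\lambda'}-\psi_{I,\lambda}$ is nonincreasing in $V$, then $V_{I,\lambda}\subseteq V_{I',\lambda'}$.
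\end{lemma}
\begin{proof}
Abbreviate the two functions as $\psi,\psi'$ and their smallest minimizers as $V,V'$. Then
\[
\psi(V\cap V')-\psi(V)\le\psi(V')-\psi(V+V')\le\psi'(V')-\psi'(V+V')\le0.
\]
Hence $V\cap V'$ minimizes $\psi$, and so it equals $V$.
\end{proof}

\begin{prop}
\label{prop:chain}
There are finitely many $s_i\in[0,1]$ and $w_i>0$, with $\sum_iw_i=h(U)$ and $\sum_is_iw_i=b_I(U)$, such that for all but finitely many $\lambda$,
\begin{align}
h(V_{I,\lambda})=\sum_{i:\,s_i<\lambda}w_i,\qquad b_I(V_{I,\lambda})=\sum_{i:\,s_i<\lambda}s_iw_i.\label{eq:layers}
\end{align}
Moreover, every function $X$ of the files satisfies
\begin{align}
\frac1n\sum_{k\in I}H(X\mid Z_k,U)\ge\int_0^1H(X\mid V_{I,\lambda})\,d\lambda.\label{eq:dominate}
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{lem:compare}, $V_{I,\lambda}$ grows as $\lambda$ decreases. It equals $W$ for $\lambda<0$. It equals $U$ for $\lambda\ge1$, since $h(V)-H(Z_k\mid V)=H(W\mid Z_k,V)$ makes $\psi_{I,\lambda}$ nondecreasing for such $\lambda$. Let $U=U^0\subset\cdots\subset U^t=W$ be the values taken on intervals of positive length, and let $s_i\in[0,1]$ be the point at which $U^{i-1}$ changes to $U^i$. By continuity, both $U^{i-1}$ and $U^i$ minimize $\psi_{I,s_i}$. With $w_i=H(U^i\mid U^{i-1})$, this gives $b_I(U^{i-1})-b_I(U^i)=s_iw_i$, and the first assertion follows.

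For $U^{i-1}\subseteq V\subseteq U^i$, equation (\ref{eq:dim}) and the inequality $\psi_{I,s_i}(V)\ge\psi_{I,s_i}(U^i)$ give
\[
\frac1n\sum_{k\in I}H(Z_k\cap U^i\mid V)=b_I(V)-b_I(U^i)\ge s_iH(U^i\mid V).
\]
By Lemma \ref{lem:BL}, the inequality between the outer terms remains true with $(U^{i-1},X)$ in place of $V$; when $s_i=0$ this is trivial. The chain rule now yields
\begin{align*}
\frac1n\sum_{k\in I}H(Z_k\mid U,X)&\ge\frac1n\sum_{k\in I}\sum_iH(Z_k\cap U^i\mid U^{i-1},X)\\
&\ge\sum_is_iH(U^i\mid U^{i-1},X)=\int_0^1H(V_{I,\lambda}\mid U,X)\,d\lambda.
\end{align*}
Without $X$ we have the equality $b_I(U)=\sum_is_iw_i=\int_0^1H(V_{I,\lambda}\mid U)\,d\lambda$. Subtract it, add $H(X\mid U)$ to both sides, and use the identity $H(X\mid Y,U)=H(X\mid U)+H(Y\mid U,X)-H(Y\mid U)$ to obtain (\ref{eq:dominate}).
\end{proof}

Equation (\ref{eq:layers}) describes the effect of the chain on the users in $I$. We also need its effect on the users who will be served later. The next lemma provides this through a replace-one argument of the kind used in learning theory \cite{BE}.

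\begin{lemma}
\label{lem:fresh}
Let $\cK$ be a set of more than $n$ users, and let $I$ be a uniformly random $n$-subset of $\cK$. For $0\le\theta\le1$,
\[
\E\int_0^\theta b_{\cK\setminus I}(V_{I,\lambda})\,d\lambda\le\E\int_0^\theta b_I(V_{I,\lambda})\,d\lambda+\frac{h(U)}n.
\]
\end{lemma}
\begin{proof}
Choose $l\in I$ and $k\in\cK\setminus I$ uniformly, and let $I'$ be $I$ with $l$ replaced by $k$. The function
\[
\psi_{I,\lambda}(V)-\psi_{I',\lambda+1/n}(V)=\frac{H(Z_l\mid V)+H(W\mid Z_k,V)}n
\]
is nonincreasing, so $V_{I',\lambda+1/n}\subseteq V_{I,\lambda}$ by Lemma \ref{lem:compare}. Therefore $H(Z_k\mid V_{I,\lambda})\le H(Z_k\mid V_{I',\lambda+1/n})$. Since $I'$ is a uniform $n$-subset and $k$ is uniform in $I'$, we get
\[
\E\,b_{\cK\setminus I}(V_{I,\lambda})\le\E\,b_I(V_{I,\lambda+1/n}).
\]
Now integrate. As $0\le b_I\le h(U)$, the shift by $1/n$ changes the integral by at most $h(U)/n$.
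\end{proof}

\subsection{The Nonlocal Part of a Cache}

Given a subspace $U$, define
\[
\Lambda_k(U)=\sum_{f=1}^N(Z_k+U)\cap(W_f+U),\qquad e_I(U)=\frac1{|I|}\sum_{k\in I}H(Z_k\mid\Lambda_k(U)).
\]
Thus $\Lambda_k(U)$ is spanned by what user $k$ knows about individual files when $U$ is given, and $e_I(U)$ is the average size of the rest of the cache. The subspace $\Lambda_k(U)$ contains $U$ and grows with $U$. Hence $e_I$ is nonincreasing, and $0\le e_I\le b_I$.

\begin{lemma}
\label{lem:local}
Let $J\subseteq[N]$, let $U$ contain $W_f$ for all $f\notin J$, and let $\cK$ be a nonempty set of users. Put
\[
\ell_f=H(W_f\mid U),\qquad r_f=\frac1{|\cK|}\sum_{k\in\cK}H(W_f\mid Z_k,U),\qquad z_f=\ell_f-r_f.
\]
With $h=h(U)$, $b=b_\cK(U)$ and $e=e_\cK(U)$, we have
\[
\sum_{f\in J}\ell_f\ge h,\qquad\sum_{f\in J}z_f\ge b-e,\qquad\sum_{f\in J}r_f\ge h-b+e.
\]
\end{lemma}
\begin{proof}
The first inequality is subadditivity. For the others, fix $k$, and write $\Lambda=\Lambda_k(U)$ and $\Lambda_f=(Z_k+U)\cap(W_f+U)$. Then $H(\Lambda_f\mid U)=I(W_f;Z_k\mid U)$ and $H(W_f\mid\Lambda_f)=H(W_f\mid Z_k,U)$. Since $U\subseteq\Lambda\subseteq Z_k+U$, subadditivity gives
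\begin{align*}
\sum_{f\in J}H(\Lambda_f\mid U)&\ge H(\Lambda\mid U)=H(Z_k\mid U)-H(Z_k\mid\Lambda),\\
\sum_{f\in J}H(W_f\mid\Lambda_f)&\ge H(W\mid\Lambda)=h-H(Z_k\mid U)+H(Z_k\mid\Lambda).
\end{align*}
Average over $k\in\cK$.
\end{proof}

\subsection{Induction on the Number of Files}

For $j\in[N]$, consider the following data:
\begin{itemize}
\item a set $J$ of $j$ files, and a subspace $U$ that contains $W_f$ for every $f\notin J$;
\item a set $\cK$ of $jn$ users, and fixed requests for all users outside $\cK$.
\end{itemize}
Complete the demand $d$ by assigning the users in $\cK$ uniformly at random to the files in $J$, with $n$ users per file. We call a triple $(A,B,C)$ \emph{valid at level $j$ with loss $\eta$} if, for all such data,
\begin{align}
\E\,H(X_d\mid U)\ge A\,h(U)-B\,b_\cK(U)-C\,e_\cK(U)-\eta.\label{eq:valid}
\end{align}
Validity is preserved when $A$ is decreased or $B$ is increased. Taking $j=N$ and $U=0$ shows that a triple $(A,B,0)$ with $B\ge0$ that is valid at level $N$ gives
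\begin{align}
R\ge NA-BM-\eta.\label{eq:top}
\end{align}
The triple $(1,1,0)$ is valid at level $1$ with loss $0$. Indeed, if $J=\{f\}$ and $k\in\cK$, then
\[
H(X_d\mid U)\ge H(W_f\mid Z_k,U)=h(U)-H(Z_k\mid U).
\]

\begin{prop}
\label{prop:step}
Let $2\le j\le N$. Suppose $(A,B,C)$ is valid at level $j-1$ with loss $\eta$, where $A\le1$ and $0\le C\le B$. Choose any $m\in[0,1]$, and put
\[
A'=A-Bm^2,\qquad B'=A+B-2Bm.
\]
Then the triple
\begin{align}
\tilde A=\frac{1+(j-1)A'}j,\qquad\tilde B=\frac{1+(j-1)B'}j,\qquad\tilde C=\Big[\Big(1-\frac{3m}4\Big)C+\frac{B'-1}j\Big]^+\label{eq:update}
\end{align}
is valid at level $j$ with loss $\eta+2(j-1)B/n$, and $\tilde A\le1$.
\end{prop}
\begin{proof}
Fix the data at level $j$, and use the notation of Lemma \ref{lem:local}. We draw the demand in two stages. First choose a uniform $f\in J$ and, independently, a uniform $n$-subset $I\subseteq\cK$ of users who request $W_f$. Then assign $\cK\setminus I$ to the remaining files of $J$. Let $U_f=U+W_f$, and let $V_\lambda$ be the chain $V_{I,\lambda}$ constructed over $U_f$. This chain depends only on the first stage.

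Every user $k\in I$ decodes $W_f$, so
\[
H(X_d\mid U)\ge H(X_d\mid Z_k,U)=H(W_f\mid Z_k,U)+H(X_d\mid Z_k,U_f).
\]
Average over $k\in I$ and apply (\ref{eq:dominate}). Then apply the hypothesis to the second stage, with files $J\setminus\{f\}$, subspace $V_\lambda$ and users $\cK\setminus I$. This gives
\begin{align}
\E\,H(X_d\mid U)\ge\E\,r_f+\E\int_0^1\big[A\,h(V_\lambda)-B\,b_{\cK\setminus I}(V_\lambda)-C\,e_{\cK\setminus I}(V_\lambda)\big]\,d\lambda-\eta.\label{eq:step1}
\end{align}

Put $\theta=3m/4$. We bound $e_{\cK\setminus I}(V_\lambda)$ by $b_{\cK\setminus I}(V_\lambda)$ when $\lambda<\theta$. When $\lambda\ge\theta$ we bound it by $e_{\cK\setminus I}(U)$, whose expectation is $e$. Next apply Lemma \ref{lem:fresh} over $U_f$, on the intervals $[0,1]$ and $[0,\theta]$. Since $h(U_f)\le j-1$ and $B+C\le2B$, the expected integral in (\ref{eq:step1}) is at least
\[
\E\,\Gamma-(1-\theta)Ce-2(j-1)B/n,
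\]
where, by (\ref{eq:layers}),
\begin{align*}
\Gamma&=\int_0^1\big[A\,h(V_\lambda)-B\,b_I(V_\lambda)\big]\,d\lambda-C\int_0^\theta b_I(V_\lambda)\,d\lambda\\
&=\sum_iw_i\big[(1-s_i)(A-Bs_i)-Cs_i(\theta-s_i)^+\big].
\end{align*}
We have the identity $(1-s)(A-Bs)=A'-B's+B(s-m)^2$. Also $s(\theta-s)\le(s-m)^2$, because the difference $2s^2-\frac{11}4ms+m^2$ has nonpositive discriminant. As $C\le B$, it follows that
\[
\Gamma\ge\sum_iw_i(A'-B's_i)=A'h(U_f)-B'b_I(U_f).
\]
Here $h(U_f)=h-\ell_f$, and the average of $b_I(U_f)$ over $I$ is $b-z_f$. Writing $\tilde\eta=\eta+2(j-1)B/n$, we obtain
\begin{align}
\E\,H(X_d\mid U)\ge A'h-B'b-(1-\theta)Ce+\frac1j\sum_{f\in J}(r_f-A'\ell_f+B'z_f)-\tilde\eta.\label{eq:step2}
\end{align}

Finally, $A'\le1$ and $B'-A'=B(1-m)^2\ge0$. The summand in (\ref{eq:step2}) can be written as
\[
(1-B')r_f+(B'-A')\ell_f\qquad\text{or as}\qquad(1-A')\ell_f+(B'-1)z_f.
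\]
The first form has nonnegative coefficients if $B'\le1$, and the second does if $B'\ge1$. In either case Lemma \ref{lem:local} bounds the sum below by $(1-A')h-(1-B')(b-e)$. Substituting this into (\ref{eq:step2}) and using $e\ge0$ proves the validity of (\ref{eq:update}). The inequality $\tilde A\le1$ follows from $A'\le1$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

We prove Theorem \ref{thm:finite} by iterating Proposition \ref{prop:step} from the triple $(1,1,0)$, with suitable choices of $m$. The condition $A\le1$ is inherited at each step. In every iteration below, the triple at level $j$ satisfies $jB\le N$, so the total loss is at most $2N^2/n=\delta$. Theorem \ref{thm:main} and Corollary \ref{cor:two} then follow by letting $K$ grow.

\subsection{Large Caches}

Fix $x\in[M_N,N]$, and use $m=x/N$ at every step. The condition $x\ge M_N$ is equivalent to
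\begin{align}
m\ge\frac12\qquad\text{or}\qquad N\ge\frac1{m^2}+\frac4m.\label{eq:range}
\end{align}
Put $q=1-m$, $G_j=\sum_{i=1}^jq^i$ and $P_j=\sum_{i=1}^jiq^{i-1}$. Define $C_1=0$ and
\begin{align}
C_j=\Big[\Big(1-\frac{3m}4\Big)C_{j-1}+\frac{P_j-j}{j(j-1)}\Big]^+,\qquad j\ge2.\label{eq:C}
\end{align}
The following estimate is proved in the appendix.

\begin{lemma}
\label{lem:C}
We have $C_j\le P_j/j$ for all $j$. Under condition (\ref{eq:range}), $C_N=0$.
\end{lemma}

We claim that the triple
\[
\Big(\frac{G_j+mP_j}j,\ \frac{P_j}j,\ C_j\Big)
\]
is valid at level $j$. At level $1$ it equals $(1,1,0)$. Lemma \ref{lem:C} allows us to apply Proposition \ref{prop:step} to the triple at level $j-1$. The identities $G_j=q(1+G_{j-1})$ and $P_j=1+G_{j-1}+qP_{j-1}$ give
\[
1+(j-1)A'=1+G_{j-1}+mqP_{j-1}=G_j+mP_j,\qquad 1+(j-1)B'=P_j.
\]
In particular $(B'-1)/j=(P_j-j)/(j(j-1))$, so (\ref{eq:update}) is the claimed triple at level $j$.

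The coefficient $P_j$ is at most $N$ for $j\le N$: we have $P_j\le j$ if $m\ge1/2$, and $P_j\le m^{-2}\le N$ in the other case of (\ref{eq:range}). Since $C_N=0$, inequality (\ref{eq:top}) gives
\[
R\ge G_N-\frac{P_N}N(M-x)-\delta.
\]
This is (\ref{eq:tangent}), because $G_N=\rho_N(x)$ and $P_N/N=-\rho_N'(x)$.

\subsection{Near the Diagonal}

Apply Proposition \ref{prop:step} to a triple $(A,1,0)$ with $m=A/2$. Then $A'=A-A^2/4$ and $B'=1$. By induction, $0\le S_j\le j$ and the triple $(S_j/j,1,0)$ is valid at level $j$. This proves (\ref{eq:sum}).

Next we check that $S_j\ge\alpha_j$. This holds for $S_1=1$ and $S_2=7/4$. For $j\ge2$ put $u=j^{-1/2}$. Then
\[
1-\frac{\alpha_j^2}{4j}=u+\frac{u^2}4\Big(1-u-\frac{u^2}4\Big)\ge u\ge\alpha_{j+1}-\alpha_j,
\]
where the last step uses $2(\sqrt{j+1}-\sqrt j)\le\frac12\big(j^{-1/2}+(j+1)^{-1/2}\big)$. Since $S\mapsto S+1-S^2/(4j)$ is increasing for $S\le2j$, the claim follows by induction.

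Now fix $L\in[N]$. We have just shown that $(\alpha_L/j,L/j,0)$ is valid at level $j=L$. Suppose it is valid at some level $j$ with $L\le j<N$, and apply Proposition \ref{prop:step} with $m=L^{-1/2}$. Then
\[
jA'=\alpha_L-1,\qquad jB'=\alpha_L+L-2\sqrt L\le L-1.
\]
Hence $(j+1)\tilde A=\alpha_L$, $(j+1)\tilde B\le L$ and $\tilde C=0$, so the same form is valid at level $j+1$. At level $N$ it gives (\ref{eq:family}), which completes the proof of Theorem \ref{thm:finite}.\qed

\subsection{The Many-User Region}

Letting $K\to\infty$ in Theorem \ref{thm:finite} shows that every point of $\cL_N$ satisfies (\ref{eq:tangent})--(\ref{eq:family}) with $\delta=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Lemma \ref{lem:exchange} preserves linearity, so $(M,R)\in\cL_{N,N^K}$ implies $(R,M)\in\cL_{N,K}$. This gives the symmetry. If $x/N$ is rational, Theorem \ref{thm:YMA} provides binary linear $(x,\rho_N(x))$ codes for arbitrarily many users. Lemma \ref{lem:exchange} then provides binary linear $(\rho_N(x),x)$ codes, with uncoded transmissions, for any number of users. Memory sharing and closure give $\cC_N\subseteq\cL_N$.

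(b) Both points are achievable by (a). If $(x,R)\in\cL_N$, then (\ref{eq:tangent}) gives $R\ge\rho_N(x)$. If $(\rho_N(x),R)\in\cL_N$, then (\ref{eq:tangent}) applied to the mirrored pair gives $\rho_N'(x)(R-x)\le0$. Since $\rho_N'(x)<0$, we get $R\ge x$.

(c) Put $\epsilon=N^{-1/2}$. By symmetry we may assume $M\ge R$. If $M\ge M_N$, then $(M,R)\in\cC_N$ by (b), or trivially when $M>N$. In the two remaining cases we use the bound $\rho_N(x)\le N/x-1$.

Suppose $\sqrt N\le M<M_N$, and put $y=N/M$. Then $2<y\le\sqrt N$. Moreover $y\ge\sqrt{N/3}$: for $N\le12$ this follows from $y>2$, and for $N>12$ from $y>\sqrt{N+4}-2\ge\sqrt{N/3}$. Take $L=\lceil y^2\rceil\le N$, so that $0\le\sqrt L-y\le1/(2y)$. By (\ref{eq:family}),
\[
R\ge y-1-\frac{(\sqrt L-y)^2}y-\frac1{2\sqrt L}\ge y-1-\frac9{16y}\ge\rho_N(M)-\epsilon.
\]
Thus $(M,R+\epsilon)\in\cC_N$.

Suppose finally that $R\le M<\sqrt N$. With $L=N$, (\ref{eq:family}) gives $M+R\ge2\sqrt N-1-\epsilon/2$. Both coordinates of $(M+\epsilon,R+\epsilon)$ are therefore at least $\sqrt N-1$, and their sum is at least $2\sqrt N-1$. Such a pair dominates a point of the segment joining $(\sqrt N,\sqrt N-1)$ and $(\sqrt N-1,\sqrt N)$, and this segment lies in $\cC_N$.
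\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Here $M_2=1$ and $\rho_2(1)=3/4$. Theorem \ref{thm:main}(b) gives the first and third expressions. For $3/4\le M\le1$, the bound $M+R\ge S_2=7/4$ is met by memory sharing between $(3/4,1)$ and $(1,3/4)$. The whole boundary thus lies in $\cC_2$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

With many users, the memory-rate region of linear codes is symmetric. Outside a short interval around $M=\sqrt N$, its boundary consists of the uncoded-caching curve and its mirror image. For two files the region is known completely, and its small-cache branch is attained in the limit by interference elimination.

Two questions remain open. For $N\ge3$ we do not know whether $\cL_N=\cC_N$. The small difference between $S_N$ and the best sum in $\cC_N$ leaves room for codes that combine files in both the caches and the transmissions. We also do not know whether the same tradeoff holds for arbitrary codes. Theorem \ref{thm:finite} allows nonlinear transmissions, and by Lemma \ref{lem:exchange} its mirror image holds in the limit for nonlinear caches with linear transmissions. Our argument does not cover codes that are nonlinear in both phases.

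\section*{Appendix: Proofs of Lemmas \ref{lem:BL} and \ref{lem:C}}

\begin{proof}[Proof of Lemma \ref{lem:BL}]
We use induction on $\dim U'-\dim U$, the case $U=U'$ being trivial. The vectors $c\ge0$ that satisfy (\ref{eq:BLhyp}) form a polyhedron, and each of them dominates a convex combination of its vertices. We may therefore assume that $c$ is a vertex.

Suppose (\ref{eq:BLhyp}) is an equality for some $V$ strictly between $U$ and $U'$. The hypothesis holds for the pair $V\subseteq U'$ with the subspaces $Y_k$. It also holds for the pair $U\subseteq V$ with the subspaces $Y_k\cap V$, since for $U\subseteq V'\subseteq V$,
\[
\sum_kc_kH(Y_k\cap V\mid V')=\sum_kc_k\big[H(Y_k\mid V')-H(Y_k\mid V)\big]\ge H(V\mid V').
\]
Apply the induction hypothesis to both pairs and add the results, using
\[
H(Y_k\mid U,X)\ge H(Y_k\cap V\mid U,X)+H(Y_k\mid V,X).
\]

Otherwise, the only nontrivial constraints that can be tight are the one for $V=U$ and those of the form $c_k\ge0$. A vertex then has at most one nonzero coordinate, say $c_1$. Taking $V=U+Y_1$ in (\ref{eq:BLhyp}) gives $U+Y_1=U'$, and taking $V=U$ gives $c_1\ge1$. The conclusion follows.
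\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C}]
Put $\pi_j=P_j/(j(j+1))$ and $\Delta_j=(P_j-j)/(j(j-1))$. The bound $P_j\le j(j+1)/2$ is equivalent to $\Delta_j\le\pi_j$. Expanding $1-m\xi=(1-\xi)+q\xi$ and evaluating the resulting beta integrals gives
\[
\pi_j=\int_0^1\xi(1-m\xi)^{j-1}\,d\xi.
\]
By the Cauchy--Schwarz inequality, the ratios $\pi_j/\pi_{j-1}$ are nondecreasing. They are thus at least $\pi_2/\pi_1=1-2m/3$, which exceeds $1-3m/4$. Induction in (\ref{eq:C}) now gives
\begin{align}
C_j\le(j-1)\pi_j\le P_j/j.\label{eq:apriori}
\end{align}

If $m\ge1/2$, then $iq^{i-1}\le1$ for all $i$. Hence $\Delta_j\le0$ and $C_j=0$ for all $j$.

For the other case of (\ref{eq:range}), put $T=4/m$ and $y_j=m^{-2}+T-j$. We show by induction that
\begin{align}
C_j/\pi_j\le Tm^2y_j^+.\label{eq:super}
\end{align}
For $j\le T$ the right side is at least $T$, so (\ref{eq:super}) follows from (\ref{eq:apriori}). Let $j>T$, and note that $T\ge4$. The inequalities $P_{j-1}\le P_j\le m^{-2}$ give
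\[
\frac{\pi_{j-1}}{\pi_j}\le\frac{j+1}{j-1},\qquad
\frac{\Delta_j}{\pi_j}=\frac{j+1}{j-1}\Big(1-\frac j{P_j}\Big)\le\frac{j+1}{j-1}\,m^2(y_j-T).
\]
Since $3m/4=3/T$ and $y_{j-1}=y_j+1$, the recursion (\ref{eq:C}) and the induction hypothesis yield
\[
\frac{C_j}{\pi_j}\le\frac{j+1}{j-1}\,m^2\big[(T-3)(y_j+1)^++y_j-T\big]^+.
\]
The expression inside the outer bracket is negative if $y_j<-1$, and it equals $(T-2)y_j-3$ otherwise. Furthermore,
\[
\frac{j+1}{j-1}(T-2)\le\frac{(T+1)(T-2)}{T-1}\le T.
\]
This proves (\ref{eq:super}). When $N\ge m^{-2}+4/m$ we have $y_N\le0$, and so $C_N=0$.
\end{proof}

\end{document}
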